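\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint,dsfont}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\pt}{\partial_t}
\newcommand{\px}{\partial_x}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Lp}{\mathrm{L}}
\newcommand{\Vm}{V_{\max}}
\newcommand{\wsto}{\overset{\ast}{\rightharpoonup}}
\newcommand{\step}[2]{\medskip\noindent\underline{Step #1.} \emph{#2}}

\begin{document}

\title[Singular limit for nonlocal Aw--Rascle--Zhang systems]{Singular limit for nonlocal generalized Aw--Rascle--Zhang systems with rough data and vacuum}
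\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the second-order traffic model
$\pt\rho_\eps+\px(v_\eps\rho_\eps)=0$, $\pt\omega_\eps+v_\eps\px\omega_\eps=0$,
in which the velocity $v_\eps=\gamma_\eps\ast V(\rho_\eps,\omega_\eps)$ is a downstream average. Its singular limit $\eps\searrow0$ was known only for the exponential kernel, under a structural restriction on the data and on $V$. We prove strong convergence to the entropy solution of the local generalized Aw--Rascle--Zhang system for every monotone kernel whose derivative is not purely singular. If $V$ is affine in the density, the averaged density and the velocity converge strongly for every monotone kernel, including the piecewise constant one. The data may be large, of unbounded variation, and contain vacuum. The marker $\omega$ may be vector-valued and merely measurable; only the free-flow speed must have one-sided limits, and a normalization on the empty road. We also prove that entropy solutions of the local system are unique in this class, vacuum included. The proofs combine compensated compactness with a comparison principle for vehicle trajectories.
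\end{abstract}

\maketitle

\section{Introduction}

\subsection{Nonlocal systems of conservation laws}

In a \emph{second-order} traffic model, each vehicle carries a \emph{marker} $\omega$ that selects its speed law $V(\cdot,\omega)$. The basic example is the \emph{generalized Aw--Rascle--Zhang (GARZ) system} \cite{AR,Zha,FHS}. We consider the nonlocal version introduced in \cite{CFGG}, where drivers adopt a weighted mean of the speeds ahead of them:
\begin{equation}\label{eq:nl}
\begin{cases}
\pt\rho_\eps+\px(v_\eps\rho_\eps)=0,\qquad \pt\omega_\eps+v_\eps\px\omega_\eps=0, & t>0,\ x\in\R,\\
v_\eps=\gamma_\eps\ast u_\eps,\qquad u_\eps=V(\rho_\eps,\omega_\eps), & t>0,\ x\in\R,\\
(\rho_\eps,\omega_\eps)(0,\cdot)=(\rho_0,\omega_0).
\end{cases}
\end{equation}
Here $\gamma_\eps\coloneqq\eps^{-1}\gamma(\cdot/\eps)$, and the \emph{nonlocal kernel} satisfies
\begin{equation}\label{ass:gamma}
\gamma\in\mathrm{BV}(\R),\quad \gamma\ge0,\quad \textstyle\int_\R\gamma=1,\quad \operatorname{supp}\gamma\subset{]-\infty,0]},\quad \gamma\text{ non-decreasing in }{]-\infty,0[}.
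\end{equation}

The marker takes values in a compact set $K\subset\R^d$. For some $R>0$, the \emph{velocity function} satisfies
\begin{equation}\label{ass:V}
V\in\mathrm{Lip}([0,R]\times K),\qquad V(\cdot,\omega)\text{ strictly decreasing},\qquad V(R,\omega)\le0<V(0,\omega).
\end{equation}
We write $L$ for its Lipschitz constant and $\Vm$ for its maximum. Examples are the Aw--Rascle--Zhang law $V=\omega-p(\rho)$ and the Greenshields law $V=\omega(1-\rho)$. If $K$ is the unit simplex and $V=\phi(\rho\omega)$, then $U=\rho_\eps\omega_\eps$ solves the $d\times d$ system $\pt U+\px\big(U\,\gamma_\eps\ast\phi(U)\big)=0$, a nonlocal system of Keyfitz--Kranzer type \cite{KK}.

For $0\le k<V(0,\omega)$, let $r(k,\omega)$ be the density at which $V(\cdot,\omega)$ equals $k$. For $k\ge V(0,\omega)$, set $r(k,\omega)\coloneqq0$. The function $r$ is continuous, and
\begin{equation}\label{eq:r}
r(k,\omega)\ge (V(0,\omega)-k)/L .
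\end{equation}
The physical states, that is, those with non-negative speed, form the set
\[
\mathcal A\coloneqq\{(\rho,\omega):\ \omega\in K,\ 0\le\rho\le r(0,\omega)\}.
\]

The \emph{initial datum} satisfies
\begin{equation}\label{ass:data}
(\rho_0,\omega_0):\R\to\mathcal A\ \text{ measurable},\qquad 0<M\coloneqq\textstyle\int_\R\rho_0<\infty .
\end{equation}
Let $h_0(x)\coloneqq\int_{-\infty}^x\rho_0$. We also assume that the \emph{free-flow speed} $V(0,\omega_0)$ is a regulated function of the mass coordinate:
\begin{equation}\label{ass:W}
\begin{gathered}
V(0,\omega_0(x))=W(h_0(x))\quad\text{for a.\,e. }x\in\R,\\
W:[0,M]\to\R\ \text{ is left-continuous, has right limits, and is continuous at }0 .
\end{gathered}
\end{equation}
This is no restriction when $V(0,\cdot)$ is constant, as in the Keyfitz--Kranzer example. When $\omega_0\in\mathrm{BV}(\R)$, it is only a normalization on the empty road: each empty stretch inherits the marker of the vehicle behind it, and the stretch behind the last vehicle inherits the marker of that vehicle.

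Some normalization is unavoidable, because \eqref{eq:nl} also reads the marker where there are no vehicles. Take a platoon in a constant state $(\bar\rho,\bar\omega)$, and give the empty road a marker with free-flow speed $V(\bar\rho,\bar\omega)$. Then rigid translation solves \eqref{eq:nl} for every $\eps$, and the leader never accelerates.

By a \emph{solution} of \eqref{eq:nl} we mean a distributional solution with values in $\mathcal A$. Its velocity $v_\eps$ is Lipschitz in $x$, so both equations are solved by characteristics. Global solutions exist by Proposition~\ref{prop:existence}. Our results hold for all solutions, so uniqueness for fixed $\eps$ plays no role.

\subsection{Nonlocal-to-local singular limit problem}

As $\eps\searrow0$, system \eqref{eq:nl} formally becomes the local GARZ system
\begin{equation}\label{eq:loc}
\pt\rho+\px(\rho u)=0,\qquad \pt(\rho\omega)+\px(\rho\omega u)=0,\qquad u=V(\rho,\omega),
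\end{equation}
with initial datum $(\rho_0,\rho_0\omega_0)$.

For scalar equations, such limits are now well understood. They may fail for general kernels \cite{CCS}. For the model with velocity $V(\gamma_\eps\ast\rho)$, total variation bounds give convergence for exponential \cite{CCDKP} and convex \cite{CCMS} kernels. Coclite, De~Nitti, and Huang \cite{CDH} replaced these bounds by compensated compactness. They treated data in $\Lp^1\cap\Lp^\infty$, for strictly monotone kernels and, when $V$ is affine, for the piecewise constant kernel; see also \cite{DH}. Keimer and Pflug \cite{KP} then obtained weak-$\ast$ convergence for all monotone kernels through a Hamilton--Jacobi formulation. For the scalar model with velocity $\gamma_\eps\ast V(\rho)$, we refer to \cite{FGKP,BP}.

Much less is known for second-order models. Marconi and Spinolo \cite{MS1} treated the variant with velocity $V(\gamma_\eps\ast\rho,\omega)$, for the exponential kernel and Lipschitz markers. The closest earlier work is that of Amadori, Chiarello, Cipollone, Gong, and Keimer \cite{ACCGK}, who studied the singular limit of \eqref{eq:nl} itself. In \cite[Section~7]{ACCGK}, they point out three limitations of their result:
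\begin{enumerate}[(a)]
\item it needs a structural condition that restricts the datum and the velocity function;
\item it covers only the exponential kernel, whereas compactly supported kernels are more natural in applications;
\item in the presence of vacuum, it gives convergence to a weak solution, and uniqueness of the corresponding entropy solutions is not known.
\end{enumerate}
They also suggest that the approach of \cite{CDH} might remove (a). We address all three points.

Concerning the local system, existence with vacuum is known for data of bounded variation \cite{GH,ADR}. Uniqueness results are available away from vacuum \cite{BJ,BR} and for Lipschitz markers \cite{MS2}; see also \cite{MM} for an approach through micro--macro limits.

\subsection{Main results}

For $k\ge0$ and $u=V(\rho,\omega)$, consider the entropy pair
\begin{equation}\label{eq:pair}
\eta_k(\rho,\omega)\coloneqq\begin{cases}1-\rho/r(k,\omega)&\text{if }u>k,\\0&\text{if }u\le k,\end{cases}
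\qquad q_k(\rho,\omega)\coloneqq u\,\eta_k(\rho,\omega)-(u-k)^+ .
\end{equation}
These are the pairs used in \cite{ADR}. In the mass coordinate, they become the adapted entropies of \cite{BJ,AP}. For constant $\omega$, they are multiples of Kru\v{z}kov's semi-entropies.

A weak solution of \eqref{eq:loc} with values in $\mathcal A$ conserves the mass $M$. Its primitive and its \emph{vehicle trajectories} are
\begin{equation}\label{eq:hY}
h(t,x)\coloneqq\int_{-\infty}^x\rho(t,y)\dd y,\qquad Y(t,m)\coloneqq\inf\{x:\ h(t,x)>m\}\quad(0<m<M).
\end{equation}
We define $h_\eps$ and $Y_\eps$ from $\rho_\eps$ in the same way, and write $\R_+\coloneqq[0,\infty[$.

\begin{definition}\label{def:entropy}
An \emph{entropy solution} of \eqref{eq:loc} is a weak solution $(\rho,\omega):\R_+\times\R\to\mathcal A$ such that $V(0,\omega)=W(h)$ a.\,e.\ on $\{\rho=0\}$ and
\[
\pt\eta_k(\rho,\omega)+\px q_k(\rho,\omega)\le0\quad\text{in }\mathcal D'({]0,\infty[}\times\R),\quad\text{for every }k\ge0 .
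\]
\end{definition}

\begin{theorem}[Uniqueness]\label{th:unique}
Assume \eqref{ass:V}, \eqref{ass:data}, and \eqref{ass:W}. Then any two entropy solutions of \eqref{eq:loc} have the same $\rho$, $\rho\omega$, and $u$.
\end{theorem}

\begin{theorem}[Convergence]\label{th:conv}
Assume \eqref{ass:gamma}, \eqref{ass:V}, \eqref{ass:data}, \eqref{ass:W}, and
\begin{equation}\label{ass:f}
\text{for every }\omega\in K,\ \text{ the flux }\rho\mapsto\rho\,V(\rho,\omega)\text{ is affine on no open interval}.
\end{equation}
Then \eqref{eq:loc} has an entropy solution $(\rho,\omega)$. Let $(\rho_\eps,\omega_\eps)$ be any solutions of \eqref{eq:nl}, and let $1\le p<\infty$.
\begin{enumerate}[\upshape(i)]
\item If $\gamma'>0$ on a set of positive Lebesgue measure, then
\[
\rho_\eps\to\rho,\qquad \rho_\eps\omega_\eps\to\rho\omega,\qquad v_\eps\to u\qquad\text{strongly in }\Lp^p_\loc(\R_+\times\R).
\]
\item If $V$ is affine in $\rho$, then, with no further assumption on $\gamma$,
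\[
\gamma_\eps\ast\rho_\eps\to\rho,\qquad v_\eps\to u\qquad\text{strongly in }\Lp^p_\loc(\R_+\times\R),
\]
and $(\rho_\eps,\rho_\eps\omega_\eps)\wsto(\rho,\rho\omega)$ in $\Lp^\infty(\R_+\times\R)$.
\end{enumerate}
In both cases every trajectory converges: $Y_\eps(t,m)\to Y(t,m)$ for all $t\ge0$ and $0<m<M$.
\end{theorem}

Part (i) covers linear, concave, truncated, and heavy-tailed kernels, and allows flat portions. Part (ii) covers $\gamma=\mathds 1_{[-1,0]}$ with the laws $\omega-\rho$ and $\omega(1-\rho)$. For $\omega\equiv1$, it gives back the convergence result of \cite{CDH} for this kernel. For non-affine $V$, the scalar reduction of \eqref{eq:nl} is the model of \cite{FGKP}, not that of \cite{CDH}.

As in \cite{CDH}, we start by writing the entropy production as a divergence plus a term with a sign. Two further difficulties are specific to the system, and both come from vacuum, which can form spontaneously when slow drivers follow fast ones.

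First, a vanishing mass of slow vehicles could fall behind into an empty stretch. It would be invisible in the limit, but it would hold back all the traffic behind it. We exclude this by integrating the entropy inequality between two characteristics.

Second, the specific volume $1/\rho$ becomes a measure, so Kru\v{z}kov's argument in the mass coordinate no longer gives uniqueness. We compare trajectories instead, proceeding from the front of the traffic to the back. The Hamilton--Jacobi viewpoint on \eqref{eq:loc} appears in \cite{LK}. The idea of testing an entropy inequality on level sets of the primitive is due to De~Lellis, Otto, and Westdickenberg \cite{DOW}, and our treatment of the measurable marker adapts a device from \cite{Ish,LP}.

\subsection{Outline of the paper}
Section~\ref{sec:prelim} collects the preliminaries, including two lemmas of compensated compactness. Section~\ref{sec:entropy} contains the entropy balance, and Section~\ref{sec:traj} the convergence of trajectories and markers. Theorem~\ref{th:unique} is proved in Section~\ref{sec:unique}, and the two parts of Theorem~\ref{th:conv} in Sections~\ref{sec:i} and~\ref{sec:ii}. Section~\ref{sec:end} lists what remains open.

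\section{Mass coordinate and compensated compactness}\label{sec:prelim}

By \eqref{ass:gamma}, there is a finite non-negative measure $\mu$ on $]0,\infty[$ with $\gamma(-s)=\mu(]s,\infty[)$ for a.\,e.\ $s>0$. For every bounded function $g$,
\begin{equation}\label{eq:mu}
\eps\,\px(\gamma_\eps\ast g)(x)=\int\big(g(x+\eps s)-g(x)\big)\dd\mu(s)\qquad\text{for a.\,e. }x .
\end{equation}

\begin{proposition}[Existence]\label{prop:existence}
Under \eqref{ass:gamma}, \eqref{ass:V}, and \eqref{ass:data}, problem \eqref{eq:nl} has a global solution for every $\eps>0$.
\end{proposition}

\begin{proof}
By scaling, let $\eps=1$. Set $\tilde V\coloneqq\max\{V,0\}$, extended by zero for $\rho>R$. For $n\in\mathbb N$, define $(\rho^n,\omega^n)$ on each interval $[j/n,(j+1)/n]$ by solving the two linear equations with the frozen velocity $v^n\coloneqq\gamma\ast\tilde V(\rho^n,\omega^n)(j/n,\cdot)$. The functions $v^n$ and $\px v^n$ are uniformly bounded. Hence, on $[0,T]$, the flows are uniformly bi-Lipschitz, the densities $\rho^n$ are uniformly bounded and tight, and $\{\omega^n\}$ is precompact in $\mathrm C([0,T];\Lp^1_\loc)$.

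For the compactness of $\rho^n$ we use a functional of the type introduced in \cite{BBJ}. Let $P_\delta(z)\coloneqq\delta/(\pi(\delta^2+z^2))$, so that $|zP_\delta'(z)|\le2P_\delta(z)$, and put
\[
Q(t)\coloneqq\iint P_\delta(x-x')\,|\rho^n(t,x)-\rho^n(t,x')|\dd x\dd x' .
\]
Differentiation along characteristics gives
\[
Q'(t)\le CQ(t)+\iint P_\delta(x-x')\,\rho^n(t,x')\,|\px v^n(t,x)-\px v^n(t,x')|\dd x\dd x' .
\]
By \eqref{eq:mu}, the last integral is at most $C\sup_{[0,t]}Q$ plus a similar integral involving the increments of $\omega^n$. The latter tends to zero as $\delta\searrow0$, uniformly in $n$, by the tightness of $\rho^n$ and the precompactness of $\omega^n$. Gronwall's lemma gives $\sup_n\sup_{[0,T]}Q\to0$ as $\delta\searrow0$. Together with the weak equicontinuity in time provided by the equation, this makes $\{\rho^n\}$ precompact in $\mathrm C([0,T];\Lp^1_\loc)$.

Any limit solves \eqref{eq:nl} with $\tilde V$ in place of $V$. Where $\rho\ge r(0,\omega)$, we have $\tilde V=0$, hence $\px v\ge0$ by \eqref{eq:mu}, and $\rho$ does not increase along characteristics. So the solution stays in $\mathcal A$, where $\tilde V=V$.
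\end{proof}

Next we express the marker in the mass coordinate. Fix a Borel representative of $\omega_0$ and set $\varpi(m)\coloneqq\omega_0(Y(0,m))$. The map $Y(0,\cdot)$ pushes $\mathrm dm$ forward to $\rho_0\dd x$, so $V(0,\varpi)=W$ a.\,e. Since $V(0,K)$ is compact, it contains every value of $W$; in particular, $\inf W>0$. We modify $\varpi$ on a null set, keeping it Borel, so that
\[
V(0,\varpi(m))=W(m)\qquad\text{for every }m\in[0,M].
\]

\begin{lemma}[Transport of the marker]\label{lm:marker}
Every entropy solution of \eqref{eq:loc} satisfies $\omega=\varpi(h)$ a.\,e.\ on $\{\rho>0\}$, and $V(0,\omega)=W(h)$ a.\,e. The same holds for every solution of \eqref{eq:nl}.
\end{lemma}

\begin{proof}
For \eqref{eq:nl}, both $\omega_\eps$ and $h_\eps$ are constant along characteristics, and the claim follows from \eqref{ass:W}.

For \eqref{eq:loc}, we argue as in \cite{Pan}. The function $h$ is Lipschitz and $\pt h+u\,\px h=0$. Testing the second equation with $\theta(h)$ times cut-off functions, for $\theta\in\mathrm C^1([0,M])$, shows that $\int\rho\,\omega\,\theta(h)\dd x$ is constant in time. The substitution $m=h(t,x)$ gives
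\[
\int_0^M\omega(t,Y(t,m))\,\theta(m)\dd m=\int_0^M\varpi(m)\,\theta(m)\dd m .
\]
Hence $\omega=\varpi(h)$ a.\,e.\ on $\{\rho>0\}$. On $\{\rho=0\}$, the identity $V(0,\omega)=W(h)$ is part of Definition~\ref{def:entropy}.
\end{proof}

We need two facts from Tartar's theory \cite{Tar}. In the form used here, their proofs are short.

\begin{lemma}[Div--curl lemma]\label{lm:divcurl}
Let $h_\eps$ be uniformly Lipschitz and converge locally uniformly to $h$. Let $\eta_\eps\wsto\eta$ and $q_\eps\wsto q$ in $\Lp^\infty$, with $\pt\eta_\eps+\px q_\eps$ bounded in $\Lp^1_\loc$. Then $\eta_\eps\pt h_\eps+q_\eps\px h_\eps\wsto\eta\,\pt h+q\,\px h$.
\end{lemma}

\begin{proof}
Test $\pt\eta_\eps+\px q_\eps$ with $(h_\eps-h)\psi$, where $\psi\in\mathrm C^\infty_c$, and let $\eps\searrow0$.
\end{proof}

\begin{lemma}[Reduction of the Young measure]\label{lm:tartar}
Let $f\in\mathrm{Lip}([0,b])$ be affine on no open interval. Let $\nu$ be a probability measure on $[0,b]$, and set $\rho\coloneqq\int\lambda\dd\nu$ and $F\coloneqq\int f\dd\nu$. If
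\begin{equation}\label{eq:tartar}
\int_{\{\lambda<r\}}\big[(r-\lambda)(f(\lambda)-F)-(f(r)-f(\lambda))(\lambda-\rho)\big]\dd\nu(\lambda)=0
\end{equation}
for a dense set of $r\in[0,b]$, then $\nu=\delta_\rho$.
\end{lemma}

\begin{proof}
By continuity, \eqref{eq:tartar} holds for every $r$. Set $A(r)\coloneqq\int_{\{\lambda<r\}}(\lambda-\rho)\dd\nu$ and $B(r)\coloneqq\int_{\{\lambda<r\}}(f-F)\dd\nu$. Rearranging \eqref{eq:tartar} gives $(r-\rho)B=(f(r)-F)A$, and differentiating \eqref{eq:tartar} gives $B=f'A$ a.\,e. If $\nu\ne\delta_\rho$, then $A<0$ on the non-empty interval $]\min\operatorname{supp}\nu,\rho[$. There we get $(r-\rho)f'(r)=f(r)-F$ a.\,e., so $f$ is affine on that interval, a contradiction.
\end{proof}

\section{Entropy balance}\label{sec:entropy}

For a solution of \eqref{eq:nl} and $k\ge0$, we set, omitting $k$ from the notation,
\begin{equation}\label{eq:approx}
\eta_\eps\coloneqq\eta_k(\rho_\eps,\omega_\eps),\qquad G_\eps\coloneqq\gamma_\eps\ast(u_\eps-k)^+,\qquad q_\eps\coloneqq v_\eps\eta_\eps-G_\eps .
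\end{equation}
These functions are bounded uniformly in $\eps$ and $k$. The next identity needs no regularity of the marker, and its dissipation does not degenerate at vacuum.

\begin{proposition}[Entropy balance]\label{prop:balance}
We have
\begin{equation}\label{eq:balance}
\pt\eta_\eps+\px q_\eps=-D_\eps^k,\qquad D_\eps^k\ge0,\qquad \int_0^T\!\!\int_\R e^{-|x|}D_\eps^k\dd x\dd t\le C_T,
\end{equation}
with $C_T$ independent of $\eps$ and $k$. For any two characteristics $X_1<X_2$,
\begin{equation}\label{eq:tube}
\frac{\mathrm d}{\mathrm dt}\int_{X_1(t)}^{X_2(t)}\eta_\eps\dd x\le G_\eps(t,X_2(t)).
\end{equation}
Finally,
\begin{equation}\label{eq:diss}
\int_0^T\!\!\int_\R e^{-|x|}\int|u_\eps(t,x+\eps s)-u_\eps(t,x)|^2\dd\mu(s)\dd x\dd t\le C_T\,\eps .
\end{equation}
\end{proposition}

\begin{proof}
\step{1}{Computation along characteristics.}
Let $X(t,y)$ be the flow of $v_\eps$ and $J\coloneqq\partial_yX$. For a.\,e.\ $y$,
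\[
\pt J=J\,\px v_\eps(t,X),\qquad \rho_\eps(t,X)\,J=\rho_0(y),\qquad \omega_\eps(t,X)=\omega_0(y).
\]
If $r\coloneqq r(k,\omega_0(y))>0$, then $\eta_\eps(t,X)J=(J-\rho_0(y)/r)^+$, which is positive exactly when $u_\eps>k$. If $r=0$, then $\eta_\eps=0$ and $u_\eps\le k$ along the whole characteristic. In both cases, $\pt(\eta_\eps(t,X)J)=(\mathds 1_{\{u_\eps>k\}}\px v_\eps)(t,X)\,J$, that is,
\[
\pt\eta_\eps+\px(v_\eps\eta_\eps)=\mathds 1_{\{u_\eps>k\}}\,\px v_\eps .
\]

\step{2}{Sign of the remainder.}
Put $\beta_k(a,b)\coloneqq(b-k)^+-(a-k)^+-\mathds 1_{\{a>k\}}(b-a)$, which is non-negative by convexity. By \eqref{eq:mu},
\[
\mathds 1_{\{u_\eps>k\}}\,\px v_\eps=\px G_\eps-D_\eps^k,\qquad D_\eps^k\coloneqq\frac1\eps\int\beta_k\big(u_\eps(t,x),u_\eps(t,x+\eps s)\big)\dd\mu(s).
\]
This proves the identity in \eqref{eq:balance}, and also \eqref{eq:tube}, because $G_\eps\ge0$. The bound in \eqref{eq:balance} follows by testing with $e^{-|x|}$. Integrating it in $k$ gives \eqref{eq:diss}, since $\int_0^{\Vm}\beta_k(a,b)\dd k=(b-a)^2/2$ for $a,b\in[0,\Vm]$.
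\end{proof}

\begin{lemma}[Oscillations at the scale of the kernel]\label{lm:window}
Let $g$ be Lipschitz. Then $\eps\,\px(\gamma_\eps\ast g(u_\eps))\to0$ in $\Lp^2_\loc(\R_+\times\R)$. If $\gamma'>0$ on a set of positive measure, then also $\gamma_\eps\ast g(u_\eps)-g(u_\eps)\to0$ in $\Lp^2_\loc(\R_+\times\R)$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:mu} and \eqref{eq:diss}.

For the second, let $\eps\le1$, and let $N(s)$ be the norm of $u_\eps(t,x+\eps s)-u_\eps(t,x)$ in $\Lp^2([0,T]\times\R;e^{-|x|}\dd x\dd t)$. Then
\begin{equation}\label{eq:subadd}
N(s+s')\le N(s)+e^{|s|/2}N(s'),\qquad N(-s)\le e^{|s|/2}N(s).
\end{equation}
There is a bounded set $A$ of positive measure on which $\mu$ dominates a positive multiple of the Lebesgue measure. Thus $\int_AN^2\le C\eps$ by \eqref{eq:diss}. For small $|s|$, the set $A\cap(A-s)$ has measure at least $|A|/2$, and $N(s)\le C(N(a+s)+N(a))$ for each $a$ in it. Averaging in $a$ gives $N(s)\le C\sqrt\eps$ for small $|s|$. By \eqref{eq:subadd}, $N(s)\to0$ as $\eps\searrow0$ for every $s\in\R$. We integrate against $\gamma(-s)\dd s$ and conclude by dominated convergence.
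\end{proof}

\section{Convergence of trajectories and markers}\label{sec:traj}

The functions $h_\eps$ are uniformly Lipschitz, with $\px h_\eps=\rho_\eps$ and $\pt h_\eps=-\rho_\eps v_\eps$. They satisfy $h_0(x-\Vm t)\le h_\eps(t,x)\le h_0(x)$. Hence any sequence $\eps\searrow0$ has a subsequence, not relabeled, along which $h_\eps\to h$ uniformly on each strip $[0,T]\times\R$. We set
\[
\rho\coloneqq\px h,\qquad F\coloneqq-\pt h,\qquad \omega\coloneqq\varpi(h),
\]
so that $\rho_\eps\wsto\rho$ and $\rho_\eps v_\eps\wsto F$, and we define $Y$ by \eqref{eq:hY}.

\begin{proposition}[No vehicle is left behind]\label{prop:traj}
Along this subsequence, $Y_\eps(t,m)\to Y(t,m)$ for all $t\ge0$ and $0<m<M$, and $W(h_\eps)\to W(h)$ a.\,e. Moreover, in $\Lp^1_\loc(\R_+\times\R)$,
\begin{equation}\label{eq:freeze}
\rho_\eps|\omega_\eps-\omega|\to0,\qquad u_\eps-V(\rho_\eps,\omega)\to0,\qquad \eta_k(\rho_\eps,\omega_\eps)-\eta_k(\rho_\eps,\omega)\to0,
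\end{equation}
the last limit holding for every $k\ge0$ outside a countable set.
\end{proposition}

\begin{proof}
\step{1}{Trajectories.}
The uniform convergence of $h_\eps$ gives, for small $\sigma>0$,
\begin{equation}\label{eq:easy}
\limsup_{\eps\searrow0}Y_\eps(t,m)\le Y(t,m)\le\liminf_{\eps\searrow0}Y_\eps(t,m+\sigma).
\end{equation}
So it suffices to show that $I_\eps(t)\coloneqq{]Y_\eps(t,m),Y_\eps(t,m+\sigma)[}$ is short. The endpoints of this interval are characteristics, and $m<h_\eps\le m+\sigma$ in it.

Fix $0<\delta<\frac12\inf W$. Choose $\sigma_0>0$ such that $m+2\sigma_0<M$ and $|W-W(m+)|\le\delta$ on $]m,m+2\sigma_0]$. Let $k\coloneqq W(m+)-2\delta$ and $\sigma\le\sigma_0$. By Lemma~\ref{lm:marker} and \eqref{eq:r}, $r(k,\omega_\eps)\ge\delta/L$ in $I_\eps(t)$. Hence $1\le\eta_\eps+L\rho_\eps/\delta$ there, and
\[
|I_\eps(t)|\le\int_{I_\eps(t)}\eta_\eps\dd x+\frac{L\sigma}{\delta}.
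\]
Since $\rho_\eps\le R$, we have $m<h_\eps\le m+2\sigma_0$ on the interval of length $\sigma_0/R$ that starts at $Y_\eps(t,m+\sigma)$. On that interval, $u_\eps\le W(h_\eps)\le k+3\delta$. Therefore
\[
G_\eps(t,Y_\eps(t,m+\sigma))\le3\delta+\Vm\int_{-\infty}^{-\sigma_0/(R\eps)}\gamma(z)\dd z .
\]
From \eqref{eq:tube} and $\eta_\eps\le1$, we deduce
\[
\limsup_{\eps\searrow0}|I_\eps(t)|\le Y(0,m+\sigma)-Y(0,m)+3\delta t+\frac{L\sigma}{\delta}.
\]
The function $Y(0,\cdot)$ is right-continuous. Letting $\sigma\searrow0$ and then $\delta\searrow0$, and recalling \eqref{eq:easy}, we obtain $Y_\eps(t,m)\to Y(t,m)$.

\step{2}{Free-flow speed.}
The limit $W(h_\eps)\to W(h)$ is clear wherever $h$ is a continuity point of $W$. Suppose that $h(t,x)=m$ is one of the countably many jump points. Then $0<m<M$ and $x\le Y(t,m)$. If $x<Y(t,m)$, Step~1 gives $h_\eps(t,x)\le m$ for small $\eps$, and the limit follows from the left-continuity of $W$. The remaining points lie on countably many graphs.

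\step{3}{Marker.}
Let $\tilde\varpi:[0,M]\to\R^d$ be continuous. By Lemma~\ref{lm:marker},
\[
\rho_\eps|\omega_\eps-\omega|\le\rho_\eps|\varpi-\tilde\varpi|(h_\eps)+R\,|\tilde\varpi(h_\eps)-\tilde\varpi(h)|+\rho_\eps|\varpi-\tilde\varpi|(h).
\]
The space integral of the first term equals $\|\varpi-\tilde\varpi\|_{\Lp^1(0,M)}$. The second term tends to zero. The third converges weakly-$\ast$ to $\rho\,|\varpi-\tilde\varpi|(h)$, whose space integral is again $\|\varpi-\tilde\varpi\|_{\Lp^1(0,M)}$. By density, the first limit in \eqref{eq:freeze} follows.

For the other two limits, we may assume that $\rho_\eps|\omega_\eps-\omega|\to0$ a.\,e. We also exclude the countably many $k$ for which $\{W(h)=k\}$ has positive measure. At a.\,e.\ point, $V(0,\omega_\eps)\to V(0,\omega)\neq k$ by Step~2, and every subsequence has a further subsequence along which either $\omega_\eps\to\omega$ or $\rho_\eps\to0$. In both cases, $V(\rho_\eps,\omega_\eps)-V(\rho_\eps,\omega)\to0$. If $V(0,\omega)<k$, both entropies vanish for small $\eps$. If $V(0,\omega)>k$, then $r(k,\omega_\eps)$ stays away from zero by \eqref{eq:r}, and the same alternative shows that the difference of the entropies tends to zero. Dominated convergence concludes the proof.
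\end{proof}

We fix a countable dense set $\mathcal K\subset[0,\infty[$ of values of $k$ for which \eqref{eq:freeze} holds. After a further extraction, $\eta_\eps\wsto\eta$ and $q_\eps\wsto q$ for each $k\in\mathcal K$. Since $\eta_\eps\rho_\eps v_\eps-q_\eps\rho_\eps=\rho_\eps G_\eps$, Proposition~\ref{prop:balance} and Lemma~\ref{lm:divcurl} give
\begin{equation}\label{eq:limit}
\pt\eta+\px q\le0,\qquad \rho_\eps G_\eps\wsto\eta F-q\rho .
\end{equation}

\section{Proof of Theorem \ref{th:unique}}\label{sec:unique}

We prove a comparison principle in a class that is wide enough to contain the weak limits of Section~\ref{sec:ii}. When $k<W(m)$, let
\[
\tau_k(m)\coloneqq1/r(k,\varpi(m))
\]
be the spacing at which vehicle $m$ drives with speed $k$.

\begin{definition}\label{def:relaxed}
Let $h:\R_+\times\R\to[0,M]$ be Lipschitz, with $h(0,-\infty)=0$ and $h(0,+\infty)=M$. Set $\rho\coloneqq\px h$ and $F\coloneqq-\pt h$. We call $h$ a \emph{relaxed solution} if $0\le F\le W(h)\rho$ and the following holds for a dense set of values $k\ge0$, which we call \emph{admissible}. There are bounded functions $\eta,q$ with $\pt\eta+\px q\le0$ such that, setting $d\coloneqq\eta F-q\rho$,
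\begin{equation}\label{eq:relaxed}
d\ge0,\qquad q-k\eta=-\tau_k(h)\,d,\qquad \eta\ge(1-\tau_k(h)\rho)^+,\qquad F-k\rho\le LR^2\eta
\end{equation}
a.\,e.\ on $\{W(h)>k\}$.
\end{definition}

The primitive of an entropy solution is a relaxed solution. Indeed, by Lemma~\ref{lm:marker}, we can replace $\omega$ by $\varpi(h)$ without changing $u$, $\eta_k$, or $q_k$. With $(\eta,q)=(\eta_k,q_k)$, we find $d=\rho(u-k)^+$, and \eqref{eq:relaxed} follows from \eqref{eq:pair} and
\begin{equation}\label{eq:ueta}
(u-k)^+\le L\,(r(k,\omega)-\rho)^+\le LR\,\eta_k(\rho,\omega).
\end{equation}

For a relaxed solution, we define $Y$ by \eqref{eq:hY} and put $Y(t,M)\coloneqq+\infty$. For $0<m<M$, the bounds $0\le F\le\Vm\rho$ show that $Y(\cdot,m)$ is non-decreasing and $\Vm$-Lipschitz. Moreover, $Y(t,\cdot)$ is non-decreasing and right-continuous.

\begin{lemma}[Touching lemma]\label{lm:touch}
Let $h$ be a relaxed solution and let $z_0=(t_0,x_0)$, with $t_0>0$. Let $\Lambda\subset[0,M]$ be an interval that contains the values of $h$ near $z_0$. Let $\zeta_1\in\mathrm C^1$ and $\zeta_2\in\mathrm{Lip}(\Lambda)$, and suppose that
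\[
\Xi(t,x)\coloneqq x-\zeta_1(t)-\zeta_2(h(t,x))
\]
has a local extremum at $z_0$. Then $c\coloneqq\zeta_1'(t_0)$ satisfies $0\le c\le\sup_\Lambda W$. Moreover, for every admissible $k<\inf_\Lambda W$:
\begin{enumerate}[\upshape(a)]
\item if $z_0$ is a maximum point and $\zeta_2'\le\tau_k$ a.\,e.\ in $\Lambda$, then $c\le k$;
\item if $z_0$ is a minimum point and $\zeta_2'\ge\tau_k+e_0$ a.\,e.\ in $\Lambda$ for some $e_0>0$, then $c\ge k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Upper signs refer to a maximum and lower signs to a minimum. For small $\sigma>0$, define
\[
\varphi(z)\coloneqq\big(\sigma^2-|z-z_0|^2\pm(\Xi(z)-\Xi(z_0))\big)^+\quad\text{if }|z-z_0|\le\sigma,
\]
and $\varphi\coloneqq0$ elsewhere. This is a Lipschitz function, and $\Omega\coloneqq\{\varphi>0\}$ is open and non-empty. A.\,e.\ in $\Omega$,
\[
\pt\varphi=\pm\big(\zeta_2'(h)F-c\big)+o(1),\qquad \px\varphi=\pm\big(1-\zeta_2'(h)\rho\big)+o(1),
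\]
with errors that vanish uniformly as $\sigma\searrow0$. Where $\rho=0$, we have $F=d=0$, and products with $\zeta_2'(h)$ are read as zero. The preimage under $h$ of a null set meets $\{\rho>0\}$ in a null set, so the hypotheses on $\zeta_2'$ can be used a.\,e.\ in $\Omega$.

The identities $\iint\px\varphi=0$ and $\iint(\rho\,\pt\varphi+F\,\px\varphi)=0$ give
\begin{equation}\label{eq:means}
\fint_\Omega\zeta_2'(h)\rho=1+o(1),\qquad \fint_\Omega(F-c\rho)=o(1).
\end{equation}
By the first relation, $\fint_\Omega\rho$ stays away from zero. The second one and $0\le F\le W(h)\rho$ then yield $0\le c\le\sup_\Lambda W$.

Next, test $\pt\eta+\px q\le0$ with $\varphi$. By \eqref{eq:relaxed},
\[
\pm\fint_\Omega\big[(k-c)\,\eta+\big(\zeta_2'(h)-\tau_k(h)\big)\,d\big]\ge o(1).
\]
If $c>k$ in case (a), or $c<k$ in case (b), this forces $\fint_\Omega\eta=o(1)$. In case (a), we then get from \eqref{eq:relaxed} and \eqref{eq:means}
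\[
(c-k)\fint_\Omega\rho=\fint_\Omega(F-k\rho)+o(1)\le LR^2\fint_\Omega\eta+o(1)=o(1).
\]
In case (b), we get
\[
e_0\fint_\Omega\rho\le\fint_\Omega\big(\zeta_2'(h)-\tau_k(h)\big)\rho=\fint_\Omega\big(1-\tau_k(h)\rho\big)+o(1)\le o(1).
\]
Both conclusions contradict the lower bound on $\fint_\Omega\rho$.
\end{proof}

\begin{proposition}[Comparison principle]\label{prop:comparison}
Let $h$ and $\bar h$ be relaxed solutions with the same function $\varpi$. If $h(0,\cdot)\le\bar h(0,\cdot)$, then $h\le\bar h$ in $\R_+\times\R$.
\end{proposition}

\begin{proof}
\step{1}{Induction from the front.}
Let $Y$ and $\bar Y$ be the two families of trajectories, so that $\bar Y(0,\cdot)\le Y(0,\cdot)$. Fix $0<\delta<\inf W$. It suffices to prove that
\begin{equation}\label{eq:claim}
\bar Y(t,m)\le Y(t,m)+4\delta t\qquad\text{for all }t\ge0
\end{equation}
for every $m\in{]0,M]}$, and then to let $\delta\searrow0$.

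By \eqref{ass:W}, we can split $]0,M]$ into finitely many intervals $]a,b]$ on each of which $W$ oscillates by at most $\delta$. Inequality \eqref{eq:claim} is trivial for $m=M$. We show that if it holds for $m=b$, then it holds for all $m\in{]a,b[}$. If $a>0$, it then holds for $m=a$ by right-continuity, and we move on to the next interval.

Suppose, on the contrary, that for some $t_*\ge0$ and $m_*\in{]a,b[}$,
\[
4\theta\coloneqq\bar Y(t_*,m_*)-Y(t_*,m_*)-4\delta t_*>0 .
\]

\step{2}{Choice of the parameters.}
Let $k_*\coloneqq\inf_{]a,b]}W-\delta$. By \eqref{eq:r}, the map $m\mapsto(k\mapsto\tau_k(m))$ is a bounded measurable map from $]a,b]$ to $\mathrm C([0,k_*])$. It can therefore be approximated in $\Lp^1$ by continuous maps. Choose $\tilde\tau\in\mathrm C([0,k_*]\times[a,b])$ and $e_0>0$ such that the functions
\[
e(m)\coloneqq\max_{0\le k\le k_*}|\tau_k(m)-\tilde\tau(k,m)|,\qquad E(m)\coloneqq\int_a^m(e+3e_0)
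\]
satisfy $E(b)\le\theta/2$. Next, choose $0<\sigma<b-m_*$ such that $Y(t_*,m_*+\sigma)\le Y(t_*,m_*)+\theta/2$ and
\begin{equation}\label{eq:modulus}
|\tilde\tau(k,m)-\tilde\tau(k',m')|\le e_0\qquad\text{whenever }|k-k'|+|m-m'|\le3\sigma .
\end{equation}
Finally, let $T\coloneqq t_*+1$, and choose $\lambda>0$ with $\lambda+\lambda/(m_*-a)\le\theta/2$.

\step{3}{Doubling of variables.}
Write $m=h(t,x)$ and $\bar m=\bar h(s,y)$. For $\alpha>0$, consider
\[
\Phi\coloneqq y-x-4\delta t+E(m)+E(\bar m)-\frac{\lambda}{T-t}-\frac{\lambda}{\bar m-a}-\frac{(t-s)^2+(m-\bar m-\sigma)^2}{2\alpha}
\]
on the set of points $(t,x,s,y)$ with
\begin{equation}\label{eq:domain}
0\le t<T,\quad 0\le s\le T,\quad x\le Y(t,b),\quad \bar m>a,\quad |m-\bar m-\sigma|\le\sigma/2 .
\end{equation}
On this set, $a+\sigma/2\le m\le b$ and $a<\bar m\le b-\sigma/2$. Hence $x\ge-C$ and $y\le C$, with $C$ independent of $\alpha$, and $\{\Phi\ge0\}$ is compact. At $t=s=t_*$, $x=Y(t_*,m_*+\sigma)$, $y=\bar Y(t_*,m_*)$, we have $\Phi\ge3\theta$. So $\Phi$ attains its maximum at a point $(t,x,s,y)$, which we now fix. At this point,
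\begin{equation}\label{eq:atmax}
y-x-4\delta t\ge2\theta,\qquad |t-s|+|m-\bar m-\sigma|\le C\sqrt\alpha,\qquad T-t\ge\lambda/C .
\end{equation}

We claim that all the inequalities in \eqref{eq:domain} are strict when $\alpha$ is small. By \eqref{eq:atmax}, we only need to exclude $\min\{t,s\}=0$ and $x=Y(t,b)$. Since $\bar m<m$, we have $x\ge Y(t,\bar m)$ and $y\le\bar Y(s,\bar m)$. If $\min\{t,s\}=0$, then
\[
y-x\le\bar Y(0,\bar m)-Y(0,\bar m)+C\sqrt\alpha\le C\sqrt\alpha .
\]
If $x=Y(t,b)$, then $b<M$, and \eqref{eq:claim} for $m=b$ gives
\[
y\le\bar Y(s,b)\le x+4\delta t+C\sqrt\alpha .
\]
Both inequalities contradict \eqref{eq:atmax} for small $\alpha$. We fix such an $\alpha$. Since $Y(\cdot,b)$ is continuous or identically $+\infty$, the values of $h$ near $(t,x)$ lie in $]a,b]$. So do the values of $\bar h$ near $(s,y)$.

\step{4}{Contradiction.}
Set $\kappa\coloneqq(s-t)/\alpha$ and $p\coloneqq(\bar m+\sigma-m)/\alpha$. Freezing $(s,y)$, we can apply Lemma~\ref{lm:touch} to $h$ at the minimum point $(t,x)$, with
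\[
\zeta_1(t')=-4\delta t'-\frac{\lambda}{T-t'}-\frac{(t'-s)^2}{2\alpha},\qquad \zeta_2(m')=E(m')-\frac{(m'-\bar m-\sigma)^2}{2\alpha}.
\]
Freezing $(t,x)$, we can apply it to $\bar h$ at the maximum point $(s,y)$, with
\[
\bar\zeta_1(s')=\frac{(t-s')^2}{2\alpha},\qquad \bar\zeta_2(m')=\frac{(m-m'-\sigma)^2}{2\alpha}+\frac{\lambda}{m'-a}-E(m').
\]
We take as intervals small neighborhoods $\Lambda$ of $m$ and $\bar\Lambda$ of $\bar m$, relative to $]a,b]$. Then
\[
\zeta_1'(t)<\kappa-4\delta,\qquad \bar\zeta_1'(s)=\kappa,\qquad \zeta_2'\ge p+e+2e_0\ \text{ in }\Lambda,\qquad \bar\zeta_2'\le p-e-2e_0\ \text{ in }\bar\Lambda .
\]
The first assertion of the lemma gives $4\delta<\kappa\le k_*+2\delta$. In the interval $]\kappa-4\delta,\kappa-2\delta[\ \subset[0,k_*]$, pick $k$ admissible for $h$ and $\bar k$ admissible for $\bar h$, with $|k-\bar k|\le\sigma$.

If $p\ge\tilde\tau(k,m)$, then \eqref{eq:modulus} gives $\zeta_2'\ge\tau_k+e_0$ in $\Lambda$. Part (b) of the lemma yields $k\le\zeta_1'(t)<\kappa-4\delta$, which is false.

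If $p<\tilde\tau(k,m)$, then \eqref{eq:modulus} gives $\bar\zeta_2'\le\tau_{\bar k}$ in $\bar\Lambda$. Part (a) yields $\kappa\le\bar k$, which is also false.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:unique}]
By Proposition~\ref{prop:comparison}, two entropy solutions have the same primitive $h$. By Lemma~\ref{lm:marker}, $h$ determines $\rho=\px h$, $\rho\omega=\rho\,\varpi(h)$, and $u=V(\rho,\varpi(h))$.
\end{proof}

\section{Proof of Theorem \ref{th:conv}-(i)}\label{sec:i}

We work along the subsequence of Section~\ref{sec:traj} and write $f(\lambda,\omega)\coloneqq\lambda V(\lambda,\omega)$.

\begin{proof}[Proof of Theorem \ref{th:conv}-{\upshape(i)}]
\step{1}{Strong compactness.}
After a further extraction, $\rho_\eps$ generates a Young measure $\nu=\nu_{(t,x)}$. Since $u_\eps\ge0$, the second limit in \eqref{eq:freeze} shows that $\nu$ is supported in $[0,r(0,\omega)]$. By Lemma~\ref{lm:window} and \eqref{eq:freeze},
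\begin{equation}\label{eq:vu}
v_\eps-V(\rho_\eps,\omega)\to0,\qquad G_\eps-(V(\rho_\eps,\omega)-k)^+\to0\qquad\text{in }\Lp^1_\loc .
\end{equation}
Therefore, for $k\in\mathcal K$,
\[
F=\langle\nu,f(\cdot,\omega)\rangle,\qquad \eta=\langle\nu,\eta_k(\cdot,\omega)\rangle,\qquad q=\langle\nu,q_k(\cdot,\omega)\rangle .
\]
Since $\lambda(V-k)^+=\eta_kf-q_k\lambda$, the second relation in \eqref{eq:limit} becomes
\begin{equation}\label{eq:commut}
\big\langle\nu,\ \eta_k\,(f-F)-q_k\,(\lambda-\rho)\big\rangle=0\qquad\text{a.\,e., for all }k\in\mathcal K .
\end{equation}
Fix a point where this holds. For $k<V(0,\omega)$ and $r=r(k,\omega)$,
\[
r\,\eta_k(\lambda,\omega)=(r-\lambda)^+,\qquad r\,q_k(\lambda,\omega)=\mathds 1_{\{\lambda<r\}}\big(f(r,\omega)-f(\lambda,\omega)\big).
\]
Thus \eqref{eq:commut} is exactly \eqref{eq:tartar}, for a dense set of $r\in[0,r(0,\omega)]$. By \eqref{ass:f} and Lemma~\ref{lm:tartar}, $\nu=\delta_\rho$. Hence $\rho_\eps\to\rho$ in $\Lp^1_\loc$. By \eqref{eq:freeze} and \eqref{eq:vu}, also $\rho_\eps\omega_\eps\to\rho\omega$ and $v_\eps\to V(\rho,\omega)$. All these functions are bounded, so the limits hold in $\Lp^p_\loc$.

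\step{2}{Identification of the limit.}
We pass to the limit in the continuity equation and in $\pt(\rho_\eps\omega_\eps)+\px(v_\eps\rho_\eps\omega_\eps)=0$. So $(\rho,\omega)$ is a weak solution of \eqref{eq:loc} with values in $\mathcal A$, and $V(0,\omega)=W(h)$ by the definition of $\omega$. By \eqref{eq:limit}, the entropy inequality holds for $k\in\mathcal K$. The pair $(\eta_k,q_k)$ is bounded and pointwise right-continuous in $k$, so the inequality extends to every $k\ge0$. Hence $(\rho,\omega)$ is an entropy solution. Choosing, for instance, the exponential kernel, this proves the existence statement of Theorem~\ref{th:conv}.

\step{3}{Conclusion.}
By Theorem~\ref{th:unique}, the limit does not depend on the subsequence, so the whole family converges. The convergence of the trajectories follows from Proposition~\ref{prop:traj}.
\end{proof}

\section{Proof of Theorem \ref{th:conv}-(ii)}\label{sec:ii}

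For a general kernel, the dissipation need not control $u_\eps-v_\eps$. For example, if $\gamma=\mathds 1_{[-1,0]}$ and $u_\eps$ is $\eps$-periodic in $x$, then $v_\eps$ is constant and $D_\eps^k=0$. When $V$ is affine in $\rho$, such oscillations do not affect the relations \eqref{eq:relaxed}.

\begin{proof}[Proof of Theorem \ref{th:conv}-{\upshape(ii)}]
Write $V(\lambda,\omega)=V(0,\omega)-B(\omega)\lambda$, with $B>0$, and set $\xi_\eps\coloneqq\gamma_\eps\ast\rho_\eps$. We work along the subsequence of Section~\ref{sec:traj}. For bounded families, $a_\eps\simeq b_\eps$ means that $a_\eps-b_\eps\to0$ in $\Lp^1_\loc$, and $a_\eps\sim b_\eps$ means that $a_\eps-b_\eps\wsto0$. Both relations are preserved under multiplication by a fixed bounded function, and $\simeq$ is also preserved under convolution with $\gamma_\eps$.

\step{1}{Averages.}
Let $a_\eps$ be a bounded family and let $g$ be a fixed bounded function. Then $\gamma_\eps\ast a_\eps\sim a_\eps$, and the continuity of translations in $\Lp^1_\loc$ gives $\gamma_\eps\ast(ga_\eps)\simeq g\,(\gamma_\eps\ast a_\eps)$.

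Fix $k\in\mathcal K$, and write $r=r(k,\omega)$ and $B=B(\omega)$. Since $V$ is affine, $(V(\lambda,\omega)-k)^+=Br\,\eta_k(\lambda,\omega)$. Hence \eqref{eq:freeze} yields
\begin{equation}\label{eq:affine}
v_\eps\simeq V(\xi_\eps,\omega),\qquad G_\eps\simeq Br\,(\gamma_\eps\ast\eta_\eps).
\end{equation}
Now let $S_\eps$ be either $v_\eps$ or $G_\eps$. By the first part of Lemma~\ref{lm:window}, $S_\eps(t,x+\eps s)\simeq S_\eps(t,x)$ for every $s$. Therefore, for every bounded family $a_\eps$,
\begin{equation}\label{eq:slow}
S_\eps a_\eps\sim\gamma_\eps\ast(S_\eps a_\eps)\simeq S_\eps\,(\gamma_\eps\ast a_\eps).
\end{equation}

\step{2}{The limit is a relaxed solution.}
We have $0\le v_\eps\le\gamma_\eps\ast W(h_\eps)\simeq W(h)$, so $0\le F\le W(h)\rho$. By \eqref{eq:limit}, $\pt\eta+\px q\le0$, and $d=\eta F-q\rho$ is the weak-$\ast$ limit of $\rho_\eps G_\eps\ge0$.

We now restrict to $\{W(h)>k\}$, where $r=1/\tau_k(h)>0$. There, $\eta_\eps\simeq(1-\rho_\eps/r)^+$, so $\eta\ge(1-\rho/r)^+$. By \eqref{eq:ueta},
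\[
\rho_\eps(v_\eps-k)\le R\,G_\eps\le LR^2\,\gamma_\eps\ast\eta_\eps,
\]
so $F-k\rho\le LR^2\eta$. Finally, $V(\xi_\eps,\omega)-k=B(r-\xi_\eps)$, and \eqref{eq:affine} and \eqref{eq:slow} give
\[
r\,(v_\eps-k)\,\eta_\eps\sim r\,(v_\eps-k)\,(\gamma_\eps\ast\eta_\eps)\simeq(r-\xi_\eps)\,G_\eps\sim(r-\rho_\eps)\,G_\eps .
\]
By \eqref{eq:approx}, this means $r\,(q_\eps-k\eta_\eps)\sim-\rho_\eps G_\eps$, that is, $q-k\eta=-d/r$. Thus \eqref{eq:relaxed} holds.

\step{3}{Conclusion.}
An entropy solution exists by Section~\ref{sec:i}. By Proposition~\ref{prop:comparison}, $h$ is its primitive. In particular, $F=-\pt h=\rho V(\rho,\omega)$. On the other hand, by \eqref{eq:slow} and \eqref{eq:affine},
\[
\rho_\eps v_\eps\sim\xi_\eps v_\eps\simeq V(0,\omega)\,\xi_\eps-B\,\xi_\eps^2 .
\]
Since $\xi_\eps\wsto\rho$ and $B>0$, we deduce $\xi_\eps^2\wsto\rho^2$. Hence $\xi_\eps\to\rho$ strongly in $\Lp^p_\loc$, and $v_\eps\to V(\rho,\omega)$ by \eqref{eq:affine}. The limit $\rho_\eps\omega_\eps\wsto\rho\omega$ and the convergence of the trajectories follow from Proposition~\ref{prop:traj}. The limit does not depend on the subsequence, so the whole family converges.
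\end{proof}

\section{Conclusions and future directions}\label{sec:end}

We have justified the singular limit of the nonlocal GARZ system for large data with vacuum, without total variation bounds, and we have identified the limit through a uniqueness theorem for the local system. Three questions remain open.

First, Theorem~\ref{th:conv} does not cover kernels with purely singular derivative, such as step kernels, when $V$ is not affine in $\rho$. For the piecewise constant kernel, $\eps$-periodic profiles travel at the mean of $V(\rho,\omega)$, which then differs in general from the speed at the mean density. One would need to decide whether a fixed datum can generate such profiles.

Second, assumption \eqref{ass:W} is used both in Proposition~\ref{prop:traj} and in the induction of Proposition~\ref{prop:comparison}. We do not know the limit when the free-flow speed is merely measurable, or when the marker is prescribed arbitrarily on the empty road.

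Third, our arguments give no rate of convergence. Since \eqref{eq:diss} is quantitative, a quantitative version of Lemma~\ref{lm:touch} might lead to one for the trajectories.

\end{document}
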